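# A scalar integral equation for the tritronquée solutions of P$_{\rm I}^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Grava, Kapaev and Klein on the existence and asymptotics of the tronquée and tritronquée solutions of P$_{\rm I}^2$. All the Riemann–Hilbert problems involved are reduced to one scalar integral equation with kernel $1/(k+z)$, which is solved by Neumann series. No parametrix is constructed. The argument includes the boundaries of the sectors, and it yields the exponentially small terms together with their constants.

## 1. Introduction

The fourth order ODE

$$u_{xxxx}+10u_x^2+20uu_{xx}+40(u^3-6tu+6x)=0,\qquad t\in\mathbb C,\tag{1.1}$$

is known as P$_{\rm I}^2$. It occurs in two-dimensional gravity [BMP] and describes the gradient catastrophe for Hamiltonian perturbations of hyperbolic equations [Du, CG]. The solution needed in these applications is real and regular on the real line [K1, CV], and it grows like a cubic root of $x$.

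Grava, Kapaev and Klein [GKK] studied such solutions in the complex plane and found two types of *tritronquée* solutions, represented by $U_0$ and $V_0$. Put

$$\vartheta=\arctan\tfrac1{\sqrt5},\qquad \beta_0=\tfrac37\vartheta,\qquad \alpha_0=\tfrac{3\pi}7-\beta_0 .$$

At $t=0$, both solutions are asymptotic to $-(6x)^{1/3}$ in the following closed sectors:

$$U_0:\quad |\arg x|\le\tfrac{3\pi}7+\beta_0\quad\text{and}\quad|\arg x-3\pi|\le\beta_0,\tag{1.2}$$

$$V_0:\quad |\arg x-3\pi|\le\tfrac{6\pi}7-\beta_0 .\tag{1.3}$$

This result and the quasi-linear Stokes phenomenon rest on Theorems 4.1–4.4 of [GKK], which solve two 0-parameter and two 2-parameter Riemann–Hilbert (RH) problems asymptotically.

The proofs there follow Kapaev's treatment of the first Painlevé equation [K2]. An Airy parametrix is matched to an outer solution, and a correction RH problem is solved. Each 2-parameter family then leads to another RH problem, whose jump is not uniformly small on the boundary of the sector. Two explicit matrix factors reduce it to a third problem. Later RH treatments of P$_{\rm I}^2$ [DL] and of P$_{\rm I}$ [De] also use local parametrices. ODE methods give truncated solutions directly [JM, DZ], but identifying their monodromy data takes a separate analysis, carried out for P$_{\rm I}$ in [AMNO].

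Here we prove the four theorems at once, with smaller error terms. The proof rests on three observations.

1. In the variable $k=\sqrt{\lambda-a}$, where $a$ is the simple branch point, the RH problem becomes a scalar equation with kernel $1/(k+z)$.
2. The only part of this equation which is not small is an explicit operator $K$ on three rays. The Mellin transform gives $\|K-\frac14\|\le\frac34$, and this inequality replaces the Airy parametrix.
3. The free Stokes multipliers are carried by contours on which the kernel is bounded. They contribute a small Hilbert–Schmidt operator, even on the boundary of the sector, and an exact identity gives their effect on $u$.

The RH problem and the phase function are those of [K1, CV, GKK]. Equations with kernel $1/(k+z)$ are the direct linearization of KdV due to Fokas and Ablowitz [FA], and the use of the Mellin transform for such kernels goes back to Carleman. A different way of avoiding local parametrices, for orthogonal polynomials, is due to Piorkowski [P].

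Section 2 recalls the RH problem, and Section 3 describes the contours. The main theorem is stated and proved in Section 4. In Section 5 we deduce (1.2), (1.3), the Stokes phenomenon and the uniqueness of $U_0$ and $V_0$.

## 2. The Riemann–Hilbert problem for P$_{\rm I}^2$

Let
$$\sigma_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad \sigma_-=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad \sigma_1=\sigma_++\sigma_-,\quad \sigma_3=\operatorname{diag}(1,-1).$$
The Stokes multipliers satisfy $s_{\ell+7}=s_\ell$. They define $S_\ell=I+s_\ell\sigma_-$ for even $\ell$ and $S_\ell=I+s_\ell\sigma_+$ for odd $\ell$, and they are subject to $S_{-3}S_{-2}\cdots S_3=-i\sigma_1$. Put

$$\theta(\lambda)=\tfrac1{105}\lambda^{7/2}-\tfrac t3\lambda^{3/2}+x\lambda^{1/2}.$$

**Riemann–Hilbert problem 1.** Find a piecewise holomorphic $2\times2$ matrix $\Psi(\lambda)$, bounded at the origin, with the following properties.

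1. $\Psi_+=\Psi_-S_\ell$ on the ray $\arg\lambda=2\pi\ell/7$ for $|\ell|\le3$, and $\Psi_+=\Psi_-\,i\sigma_1$ on the negative half-axis. The rays are oriented outwards, and $+$ denotes the left side.
2. The matrix $Z=\frac1{\sqrt2}(\sigma_3+\sigma_1)\lambda^{\sigma_3/4}\Psi e^{-\theta\sigma_3}$ is such that $\lambda^{1/2}(Z-I)$ has a diagonal limit as $\lambda\to\infty$.

We use the standard isomonodromy correspondence in the following form ([K1], [CV, §2]; for the general theory see [FIKN]). The solution $\Psi$ is unique when it exists. For fixed multipliers, if the problem is solvable at some point $(x,t)$, then there is a meromorphic solution $u(x,t)$ of (1.1) which, at every point of solvability, is holomorphic and equals

$$u=2\lim_{\lambda\to\infty}\lambda Z_{12}(\lambda).\tag{2.1}$$

This correspondence says nothing about where the problem is solvable or how $u$ behaves.

## 3. The phase function and its contours

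Fix $m\in\mathbb Z$, a sign $\varepsilon=\pm1$ and $0<\delta<\beta_0$. Put $\varphi=\frac{6\pi}7m$ if $\varepsilon=1$, and $\varphi=3\pi+\frac{6\pi}7m$ if $\varepsilon=-1$. We work in the domain

$$\Sigma=\bigl\{(x,t):\ |x|\ge\rho(1+|t|^{3/2}),\ \ |\arg x-\varphi|\le\tfrac{3\pi}7-\delta\bigr\},$$

where $\rho$ is large. Let $a$ be the root of $a^3-24ta+48x=0$ close to $-2(6x)^{1/3}$. Set

$$k^2=\lambda-a,\qquad F(k)=\tfrac1{105}k^7+\tfrac a{30}k^5+\bigl(\tfrac{a^2}{24}-\tfrac t3\bigr)k^3 .$$

The binomial expansion gives $F=\theta+O(\lambda^{-1/2})$ on the branch $k\sim\lambda^{1/2}$.

The number $\tau=t/a^2$ is $O(\rho^{-2/3})$ on $\Sigma$. Define $\eta$ and $X$ by

$$\eta^2=-\varepsilon a,\qquad \arg\eta=\tfrac{8\pi}7m+\tfrac16(\arg x-\varphi)+O(\tau),\qquad X=\eta^7 .$$

Then $|X|\asymp|x|^{7/6}$, and the principal argument of $X$ satisfies $|\arg X|\le\frac\pi2-\delta$. Moreover,

$$F(\eta\kappa)=Xf(\kappa),\qquad f(\kappa)=\tfrac1{105}\kappa^7-\tfrac\varepsilon{30}\kappa^5+\tfrac{1-8\tau}{24}\kappa^3 .$$

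Besides $0$, the polynomial $f$ has four simple critical points $\kappa_+,\kappa_-,-\kappa_+,-\kappa_-$. We label them by their values at $\tau=0$:

$$\kappa_\pm^2=\tfrac\varepsilon4(5\pm i\sqrt5),\qquad \pm\operatorname{Im}\kappa_\pm>0,\qquad f(\kappa_\pm)=\tfrac{\varepsilon}{56}\kappa_\pm .$$

Thus $f(\kappa_+)$ and $f(\kappa_-)$ lie in the right half-plane, on opposite sides of the real axis.

In the variable $\zeta=\kappa^2$ we have $df/d\zeta=\frac\kappa{30}(\zeta-\kappa_+^2)(\zeta-\kappa_-^2)$. The second derivative at $\kappa_\pm$ is $D_\pm=\frac1{30}\kappa_\pm(\kappa_\pm^2-\kappa_\mp^2)$, which is not real. Let $F_\pm$ and $F''_\pm$ be the values of $F$ and $d^2F/d\lambda^2$ at $k=\eta\kappa_\pm$. We fix the root by

$$(F_\pm'')^{-1/2}=\eta^2X^{-1/2}D_\pm^{-1/2},\tag{3.1}$$

with principal branches on the right.

Let $T=\{w:w^3\ge0\}$, a union of three rays oriented outwards. We define three contours $\kappa=\kappa(w)$ by

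$$\begin{aligned}
\Gamma_0:&\quad f(\kappa(w))=w^3,&&w\in T,&&\kappa(0)=0,\quad\operatorname{Re}\kappa'(0)>0,\ \ \kappa'(0)\approx24^{1/3},\\
\Gamma_\pm:&\quad f(\kappa(w))=f(\kappa_\pm)+w^2,&&w\in\mathbb R,&&\kappa(0)=\kappa_\pm,\quad\zeta'(0)=-\sqrt2\,D_\pm^{-1/2}.
\end{aligned}$$

The horizontal rays traced by $f$ are disjoint and contain no critical values except their initial points. Hence the functions $\kappa(w)$ are well defined and are analytic in $w$ and in small $\tau$, and the three contours are disjoint. The function $\kappa(w)$ defining $\Gamma_0$ is odd near $w=0$.

Let $\Gamma=\Gamma_0\cup\Gamma_+\cup\Gamma_-$. Since $f$ is odd and $\operatorname{Re}f>0$ on $\Gamma\setminus\{0\}$, we have

$$\Gamma\cap(-\Gamma)=\{0\}.\tag{3.2}$$

At infinity $\kappa^7\sim105f$. Therefore $\kappa'$ and $\zeta'$ are bounded, and each end of $\Gamma$ has an asymptotic direction $2\pi j/7$, which we call *direction $j$*.

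**Lemma 3.1.** *If $\varepsilon=1$, the ends of $\Gamma_0$ have directions $0,\pm2$, and $\Gamma_\pm$ runs from direction $0$ to direction $\pm1$. If $\varepsilon=-1$, the ends of $\Gamma_0$ have directions $0,\pm3$, and $\Gamma_\pm$ runs from direction $\pm3$ to direction $\pm2$.*

*Proof.* By continuity we may take $\tau=0$, and by conjugation symmetry it suffices to treat the upper half-plane. Note that $f$ is real and increasing on the real axis, and imaginary on the imaginary axis.

One branch of $\Gamma_0$ is the positive half-axis. The next one leaves the origin at the angle $2\pi/3$. It stays in the second quadrant, because $\operatorname{Re}f\le0$ on the boundary of that quadrant. So its direction is $2$ or $3$. On the ray $\kappa=re^{2\pi i/3}$,

$$\operatorname{Im}f=\tfrac{\sqrt3}2r^5\bigl(\tfrac{r^2}{105}+\tfrac\varepsilon{30}\bigr).$$

For $r>0$ this vanishes only if $\varepsilon=-1$ and $r^2=\frac72$, and then $f=r^3(\frac1{24}-\frac7{60})<0$. Hence the branch never meets this ray. Near the origin, $\operatorname{Im}f$ has the sign $\varepsilon$ on the ray and increases with $\arg\kappa$. So the branch lies on the side $\varepsilon(\arg\kappa-\frac{2\pi}3)<0$. Since $\frac{4\pi}7<\frac{2\pi}3<\frac{6\pi}7$, the claim about $\Gamma_0$ follows.

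On $\Gamma_+$ the function $f$ is neither real nor imaginary. Thus $\Gamma_+$ stays in an open quadrant $Q$, the first if $\varepsilon=1$ and the second if $\varepsilon=-1$. The only available directions are $0,1$ in the first case and $3,2$ in the second. In each pair, $\operatorname{Re}\zeta\to+\infty$ along the first direction and $\operatorname{Re}\zeta\to-\infty$ along the second.

On the curve $\zeta=\frac54\varepsilon+iy$, $\varepsilon y>0$, in $Q$ we have

$$d\operatorname{Im}f=\tfrac1{30}\bigl(\tfrac5{16}-y^2\bigr)\operatorname{Re}\kappa\,dy .$$

So $\operatorname{Im}f$ has a strict global extremum on this curve at $\kappa_+$. As $\operatorname{Im}f$ is constant on $\Gamma_+$, the two curves meet only at $\kappa_+$. Since $\operatorname{Re}\zeta'(0)<0$, we get $\operatorname{Re}\zeta>\frac54\varepsilon$ for $w<0$ and $\operatorname{Re}\zeta<\frac54\varepsilon$ for $w>0$. This identifies both ends. ∎

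## 4. Asymptotic solution of the RH problem

### 4.1. The 0- and 2-parameter families

For $c_+,c_-\in\mathbb C$, consider the Stokes multipliers

$$\begin{aligned}
\varepsilon=1:&\quad s_{m\pm1}=0,\quad s_{m\pm3}=-i,\quad s_{m\pm2}=c_\pm,\quad s_m=-i-c_+-c_-;\\
\varepsilon=-1:&\quad s_{m\pm2}=0,\quad s_m=-i,\quad s_{m\mp3}=c_\pm,\quad s_{m\mp1}=-i-c_\pm .
\end{aligned}\tag{4.1}$$

**Theorem 4.1.** *For every $L>0$ there is $\rho$ such that RH problem 1 with the multipliers (4.1) is solvable whenever $(x,t)\in\Sigma$ and $|c_\pm e^{-2F_\pm}|\le L$ for both signs. Let $u$ be the corresponding solution of (1.1), and let $u^\circ$ be the solution for $c_+=c_-=0$. Then, uniformly under these conditions,*

$$u^\circ=\tfrac a2+O(x^{-2}),\tag{4.2}$$

$$u=u^\circ-\sum_\pm\frac{ic_\pm}{2\sqrt\pi}\,(F''_\pm)^{-1/2}e^{-2F_\pm}\bigl(1+O(x^{-7/18})\bigr).\tag{4.3}$$

In particular, for any fixed $c_\pm$ the theorem applies on the closed set $\{(x,t)\in\Sigma:\operatorname{Re}F_+\ge0,\ \operatorname{Re}F_-\ge0\}$. As in [GKK], we denote this set by $\omega_m$ if $\varepsilon=1$ and by $\hat\omega_m$ if $\varepsilon=-1$. In the two cases we write $u^{(m)}$ and $\hat u^{(m)}$ for $u^\circ$.

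**Remark 4.1.** At $t=0$, with $\xi=e^{-i\varphi}x$, we have

$$2F_\pm=\tfrac67\,2^{11/12}3^{5/12}5^{1/4}e^{i\psi_\pm}\xi^{7/6},\qquad
\psi_\pm=\begin{cases}\pm\vartheta/2,&\varepsilon=1,\\ \mp(\pi-\vartheta)/2,&\varepsilon=-1.\end{cases}\tag{4.4}$$

For $m=0$, also $(F''_\pm)^{-1/2}=120^{1/8}e^{-i(\psi_\pm/2\pm\pi/4)}\xi^{-1/4}$. By (4.4), at $t=0$ the sets $\omega_m$ and $\hat\omega_m$ are the closed sectors $|\arg x-\varphi|\le\alpha_0$ and $|\arg x-\varphi|\le\beta_0$, with $|x|\ge\rho$.

**Remark 4.2.** The case $m=0$ contains Theorems 4.1–4.4 of [GKK]. In the notation used there, $a=\lambda_5=2x^{1/3}v_0$, and $\kappa_+,\kappa_-$ correspond to $\lambda_3,\lambda_1$. The non-degeneracy conditions imposed there hold throughout $\Sigma$.

- Formula (4.2) gives their Theorems 4.1 and 4.2, where the error is $O(x^{-5/6})$.
- Formula (4.3) gives their Theorems 4.3 and 4.4, where the relative error is $O(x^{-1/6})$.

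For $\varepsilon=-1$, their $F(\lambda_{3,1})$ is $-F_\pm$. The branch at $\lambda_3$ printed in their Theorem 4.4 must be changed accordingly, since it violates their condition $\operatorname{Re}F(\lambda_3)\le0$. Our formula agrees with the explicit version in §5.1 of [GKK].

### 4.2. An operator on three rays

On $L^2(T,|dw|)$ define

$$(Kg)(w)=\frac1{2\pi}\int_T\frac{g(v)\,dv}{w+v}.$$

Since $|w+v|\ge\frac12(|w|+|v|)$ on $T\times T$, Hilbert's inequality shows that even the absolute value of this kernel defines a bounded operator.

**Lemma 4.2.** *We have $\|K-\frac14\|\le\frac34$. Moreover, if $n(w)=e^{-Xw^3}$ with $|\arg X|\le\frac\pi2-\delta$, then $I+nKn$ is invertible, and the norm of its inverse is bounded in terms of $\delta$ alone.*

*Proof.* Let $\omega=e^{2\pi i/3}$. The space $L^2(T)$ is the orthogonal sum of the $K$-invariant subspaces $\{g(\omega w)=\omega^jg(w)\}$, $j=0,1,2$. Identify each of them with $L^2(0,\infty)$. Summing the identity $\frac1{w+v}=\frac{w^2-wv+v^2}{w^3+v^3}$ over the three rays, we find that on the $j$-th subspace $K$ has the kernel

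$$(-1)^j\frac3{2\pi}\,\frac{w^jv^{2-j}}{w^3+v^3},\qquad w,v>0 .$$

This kernel is homogeneous of degree $-1$, so the Mellin transform turns it into a multiplier. On $v^{-1/2+3iy/\pi}$, $y\in\mathbb R$, the multiplier equals

$$\frac{(-1)^j}{2\sin\bigl(\frac\pi6(5-2j)+iy\bigr)}.$$

For $j=1$ it lies in $[-\frac12,0]$. For $j=0,2$ it is $1/E$ with $E=\cosh y\mp i\sqrt3\sinh y$. The inequality $|1/E-\frac14|\le\frac34$ is equivalent to $|E|^2+\operatorname{Re}E\ge2$, which holds because $\operatorname{Re}E\ge1$. This proves the first claim.

Put $G=(1+n^2/4)^{1/2}$. Then

$$I+nKn=G\Bigl[I+\frac nG\bigl(K-\tfrac14\bigr)\frac nG\Bigr]G .$$

The second term in the brackets has norm at most $\sup3|n^2|/|4+n^2|$. This ratio is less than $1$ when $|n^2|<1$ and when $n^2=1$. The values of $n^2$ lie in a compact subset of the union of the open unit disc and the point $1$, and this subset depends only on $\delta$. So the bracket is inverted by a uniformly convergent Neumann series. ∎

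### 4.3. Proof of Theorem 4.1

Attach the constant $s=-i$ to $\eta\Gamma_0$ and the constant $s=c_\pm$ to $\eta\Gamma_\pm$. Consider, for $p=0,1$, the equation

$$\phi_p(k)+\int_{\eta\Gamma}\frac{\phi_p(z)\,d\mu(z)}{k+z}=k^p,\qquad d\mu(z)=\frac{is}{2\pi}e^{-2F(z)}\,dz .\tag{4.5}$$

Put $M_{pq}=\int z^p\phi_q\,d\mu$. A superscript $\circ$ will refer to the case $c_+=c_-=0$.

**Step 1. Solution of (4.5).** Parametrize $\eta\Gamma$ by $k=\eta\kappa(w)$, with $w$ in the disjoint union $T\sqcup\mathbb R\sqcup\mathbb R$. On $T$ put $n=e^{-Xw^3}$ and $b=1$. On the two lines put $n=e^{-Xw^2}$ and $b=ic_\pm e^{-2F_\pm}$, so that $|b|\le L$ there. Extend $K$ by zero to the two lines. For $g_p=n\phi_p$, equation (4.5) reads

$$(I+nKn+nRn)g_p=nk^p,\qquad 2\pi R(w,v)=\frac{b(v)\kappa'(v)}{\kappa(w)+\kappa(v)}-\frac{\mathbf 1_{T\times T}}{w+v}.$$

The kernel $R$ is uniformly bounded. Near the point $(0,0)$ of $T\times T$, the function $\kappa$ is odd and conformal, so both terms have a simple pole on $w+v=0$ with residue $1$, and the poles cancel. Away from that point the denominators are bounded below, by (3.2) and because no two of the directions $2\pi j/7$ are opposite.

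Therefore the Hilbert–Schmidt norm of $nRn$ is $O(\|n\|_2^2)=O(X^{-1/3})$. By Lemma 4.2, for large $\rho$ the equation has a unique solution in $L^2$, and $\|g_p\|_2\le C\|nk^p\|_2$. Since $|\kappa(w)|\le C(1+|w|)$, the Cauchy–Schwarz inequality gives

$$\int|z|^p|\phi_q|\,|d\mu|=O(\eta^{p+q+1}X^{-1/3}).\tag{4.6}$$

For $k\in\eta\Gamma_\pm$ and $z\in\eta\Gamma$, both $|k|$ and $|k+z|$ exceed $|\eta|/C$. Hence (4.5) and (4.6) give

$$\phi_p(k)=k^p\bigl(1+O(X^{-1/3})\bigr),\qquad k\in\eta\Gamma_\pm .\tag{4.7}$$

The same estimates hold for $\phi_p^\circ$.

In $M_{pq}$, replace $z^p$ by the left side of the equation for $\phi_p^\circ$. In $M^\circ_{qp}$, replace $z^q$ by the left side of the equation for $\phi_q$. The two double integrals converge absolutely and are equal, because the kernel is symmetric. Subtracting, we obtain

$$M_{pq}-M_{qp}^\circ=\int_{\eta\Gamma_+\cup\eta\Gamma_-}\phi_p^\circ\,\phi_q\,d\mu .\tag{4.8}$$

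The same computation with $\phi_p$ in place of $\phi_p^\circ$ gives $M_{pq}=M_{qp}$.

**Step 2. Entire functions of $\lambda$.** Equation (4.5) defines $\phi_p$ as a holomorphic function off $-\eta\Gamma$. For a linear combination $\phi$ of $\phi_0$ and $\phi_1$, put

$$Y(k)=\bigl(e^{F(k)}\phi(-k),\ e^{-F(k)}\phi(k)\bigr),\qquad\text{so that}\quad Y(-k)=Y(k)\sigma_1 .$$

By the Plemelj formula, $Y_+=Y_-(I+s\sigma_-)$ on $\eta\Gamma\setminus\{0\}$. By the symmetry, $Y_+=Y_-(I+s\sigma_+)$ on $-\eta\Gamma\setminus\{0\}$. These jumps are constant, and the curves meet only at the origin. Hence $Y$ continues analytically from any component of the complement along every path in $\mathbb C\setminus\{0\}$. Different continuations differ by constant right factors.

Let $\mathcal Y$ be the continuation from a component adjacent to the origin. A half-turn about the origin crosses three arcs, which belong alternately to $\eta\Gamma_0$ and $-\eta\Gamma_0$. Since

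$$(I-i\sigma_\pm)(I-i\sigma_\mp)(I-i\sigma_\pm)=-i\sigma_1,$$

the symmetry of $Y$ gives $\mathcal Y(e^{i\pi}k)=i\mathcal Y(k)$. So $k^{-1/2}\mathcal Y$ is single-valued and even on $\mathbb C\setminus\{0\}$.

The density in (4.5) is in $L^2$. Therefore, near the origin, $|\phi(k)|\le C\operatorname{dist}(k,-\eta\Gamma)^{-1/2}$. The mean of $|k^{-1/2}\mathcal Y|$ over the circle $|k|=r$ is thus $O(1/r)$, which rules out the Laurent terms $k^{-2},k^{-4},\dots$. We conclude that *every continuation of $k^{-1/2}Y$ is an entire function of $\lambda=a+k^2$.*

**Step 3. Stokes matrices and normalization.** Let $W_\ell$ be the sector $|\arg k-\frac{\pi\ell}7|<\frac\pi{14}$. Recall that $\arg\eta$ differs from $\frac{8\pi}7m$ by less than $\frac\pi{14}$. So an end of $\Gamma$ with direction $j$ gives an end of $\eta\Gamma$ in $W_\ell$ and an end of $-\eta\Gamma$ in $W_{\ell+7}$, where

$$\ell=2j+8m\equiv m+2j\pmod 7 .$$

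Add up the constants $s$ over the ends in $W_\ell$, counting incoming ends with a minus sign. By Lemma 3.1, the sum is exactly the multiplier $s_\ell$ in (4.1). Let $Y_\ell$ be the continuation of $Y$ from the distant part of the ray between $W_{\ell-1}$ and $W_\ell$. Then $Y_{\ell+1}=Y_\ell S_\ell$.

For even $\ell$, the function $e^{-2F}\phi_p$ is holomorphic far out in closed subsectors of $W_\ell$ and decays there faster than any power. So the ends of the contour in (4.5) can be turned freely inside these sectors. Expanding $1/(k+z)$, we get

$$\phi_p(\pm k)=(\pm k)^p\mp M_{0p}k^{-1}+M_{1p}k^{-2}+O(k^{-3}).\tag{4.9}$$

For the continuations that make up $Y_\ell$, this holds uniformly in closed subsectors of $|\arg k-\frac\pi7(\ell-\frac12)|<\frac\pi7$.

Put $\chi=M_{00}\phi_0-\phi_1$. For $-3\le\ell\le4$, define $\Psi$ in the sector

$$\tfrac{2\pi}7(\ell-1)<\arg\lambda<\tfrac{2\pi}7\ell,\qquad|\arg\lambda|<\pi,$$

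as the entire matrix whose rows are $(2k)^{-1/2}Y_\ell$ for $\phi=\phi_0$ and for $\phi=\chi$. Here $k^{1/2}\sim\lambda^{1/4}$ at infinity. Then $\Psi$ is bounded at the origin and has the jumps $S_\ell$. On the negative half-axis, the relation $Y(-k)=Y(k)\sigma_1$ together with the factor $k^{-1/2}$ gives the jump $i\sigma_1$. Finally,

$$Z=\frac12\Bigl(\frac{\lambda}{k^2}\Bigr)^{1/4}
\begin{pmatrix}\phi_0(-k)+\lambda^{-1/2}\chi(-k)&\phi_0(k)+\lambda^{-1/2}\chi(k)\\
\phi_0(-k)-\lambda^{-1/2}\chi(-k)&\phi_0(k)-\lambda^{-1/2}\chi(k)\end{pmatrix}e^{(F-\theta)\sigma_3}.$$

Insert (4.9) and $\lambda^{-1/2}=k^{-1}-\frac a2k^{-3}+\cdots$. The diagonal entries of $Z$ have the form $1+\text{const}\cdot\lambda^{-1/2}+O(\lambda^{-1})$. Both off-diagonal entries equal

$$\frac1{2\lambda}\Bigl(\frac a2+2M_{01}-M_{00}^2\Bigr)+O(\lambda^{-3/2}).$$

Thus $\Psi$ solves RH problem 1, and by (2.1)

$$u=\tfrac a2+2M_{01}-M_{00}^2 .\tag{4.10}$$

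**Step 4. Asymptotics.** By (4.6) and (4.10), $u^\circ=\frac a2+o(x^{1/3})$. The same holds with $\delta/2$ in place of $\delta$. After increasing $\rho$, we may therefore apply Cauchy's estimates at fixed $t$ on discs of radius $|x|/C$. They give $\partial_x^ju^\circ=O(x^{1/3-j})$. Equation (1.1) now yields

$$\bigl(u^\circ-\tfrac a2\bigr)\bigl((u^\circ)^2+\tfrac a2u^\circ+\tfrac{a^2}4-6t\bigr)=(u^\circ)^3-6tu^\circ+6x=O(x^{-4/3}).$$

The second factor has modulus comparable to $|x|^{2/3}$. This proves (4.2).

Next, (4.10) gives

$$u-u^\circ=2(M_{01}-M_{01}^\circ)-(M_{00}+M_{00}^\circ)(M_{00}-M_{00}^\circ).$$

Evaluate the two differences by (4.8) and (4.7), and bound $M_{00}+M_{00}^\circ$ by (4.6). Since $2z\,dz=\eta^2\zeta'(w)\,dw$, the result is

$$u-u^\circ=\sum_\pm\frac{ic_\pm}{2\pi}\,\eta^2e^{-2F_\pm}\int_{\mathbb R}e^{-2Xw^2}\zeta'(w)\bigl(1+O(X^{-1/3})\bigr)\,dw .$$

Here $\zeta'(w)=-\sqrt2D_\pm^{-1/2}+O(w)$, and $\int_{\mathbb R} e^{-2Xw^2}dw=\sqrt{\pi/(2X)}$. In view of (3.1) and $|X|^{-1/3}\asymp|x|^{-7/18}$, this is (4.3). ∎

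## 5. Tritronquée solutions and the quasi-linear Stokes phenomenon

Put $U_m=u^{(m)}$ and $V_m=\hat u^{(m)}$. The nonzero Stokes multipliers are $s_m=s_{m\pm3}=-i$ for $U_m$, and $s_m=s_{m\pm1}=-i$ for $V_m$. We take $m=0$; the other cases follow by shifting all indices.

Each of these solutions belongs to several of the families (4.1), as the table shows. The last column gives the part of $\Sigma$, at $t=0$, where $\operatorname{Re}F_\pm\ge0$ for every nonzero $c_\pm$. It is read off from (4.4).

| Solution | $\varepsilon$ | $m$ | $(c_+,c_-)$ | Range of $\arg x$ |
|---|---|---|---|---|
| $U_0$ | $1$ | $0$ | $(0,0)$ | $[-\frac{3\pi}7+\delta,\ \frac{3\pi}7-\delta]$ |
| $U_0$ | $-1$ | $-3$ | $(0,-i)$ | $[\delta,\ \frac{3\pi}7+\beta_0]$ |
| $U_0$ | $-1$ | $-4$ | $(-i,0)$ | $[-\frac{3\pi}7-\beta_0,\ -\delta]$ |
| $U_0$ | $-1$ | $0$ | $(-i,-i)$ | $[3\pi-\beta_0,\ 3\pi+\beta_0]$ |
| $V_0$ | $-1$ | $0$ | $(0,0)$ | $[\frac{18\pi}7+\delta,\ \frac{24\pi}7-\delta]$ |
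| $V_0$ | $1$ | $3$ | $(0,-i)$ | $[\frac{15\pi}7+\beta_0,\ 3\pi-\delta]$ |
| $V_0$ | $1$ | $4$ | $(-i,0)$ | $[3\pi+\delta,\ \frac{27\pi}7-\beta_0]$ |

**Corollary 5.1.**

*(a) We have $U_0=\frac a2+O(x^{-1/4})$ on $\hat\omega_{-4}\cup\omega_0\cup\hat\omega_{-3}\cup\hat\omega_0$, and $V_0=\frac a2+O(x^{-1/4})$ on $\omega_3\cup\hat\omega_0\cup\omega_4$. At $t=0$ these sets are the distant parts of the closed sectors (1.2) and (1.3). In any closed sector interior to (1.2) or (1.3), the remainder is $O(x^{-2})$, uniformly for $|x|\ge\rho(1+|t|^{3/2})$ with $\rho$ large enough.*

*(b) For each row of the table, wherever in $\Sigma$ we have $\operatorname{Re}F_\pm\ge0$ for the nonzero $c_\pm$, the solution differs from the solution $u^\circ$ of that row by*

$$-\frac1{2\sqrt\pi}\sum_{c_\pm\ne0}(F''_\pm)^{-1/2}e^{-2F_\pm}\bigl(1+O(x^{-7/18})\bigr).$$

*(c) For fixed $t$, at most one solution of (1.1) is asymptotic to a given branch of $-(6x)^{1/3}$ in a given sector of opening greater than $6\pi/7$. In particular, $U_0$ and $V_0$ are determined by their asymptotics, and they are real for real $x$ and $t$.*

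*Proof.* Parts (a) and (b) are Theorem 4.1 applied to each row, with $(F''_\pm)^{-1/2}=O(x^{-1/4})$. In closed sectors interior to the listed ranges and for small $\tau$, (4.4) shows that the relevant $\operatorname{Re}F_\pm$ exceed $|X|/C$. So the additional terms are exponentially small there.

For (c), let $u_1,u_2$ be two such solutions and put $d=u_1-u_2$. In a slightly smaller sector, Cauchy's estimates give $\partial_x^ju_{1,2}=O(x^{1/3-j})$. Subtracting the two equations, we get

$$d''''+20u_1d''+10(u_1'+u_2')d'+\bigl[20u_2''+40(u_1^2+u_1u_2+u_2^2-6t)\bigr]d=0 .$$

The bracket is asymptotic to $120(6x)^{2/3}$, so

$$|d|\le C\bigl(|x|^{-2/3}|d''''|+|x|^{-1/3}|d''|+|x|^{-4/3}|d'|\bigr).$$

Apply Cauchy's estimates on the disc of radius $\Lambda|x|^{-1/6}$ about $x$, with a large constant $\Lambda$. They show that $|d(x)|$ is at most half the maximum of $|d|$ on this disc.

Shrink the sector once more, keeping its opening above $6\pi/7$. The last inequality can then be iterated $|x|^{7/6}/C$ times, which gives $d=O(e^{-|x|^{7/6}/C'})$. By the Phragmén–Lindelöf principle, $d\equiv0$. Reality follows by comparing $u(x)$ with $\overline{u(\bar x)}$. ∎
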